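\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{de}[theo]{Definition}
\newtheorem{theointro}{Theorem}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\PML}{\mathrm{PML}}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\DD}{\mathbb{D}}

\title{A short proof of measure equivalence rigidity\\ for handlebody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hensel and Horbez proved that the mapping class group of a handlebody of genus at least $3$ is superrigid for measure equivalence. We give a short proof. The original argument characterizes meridian stabilizers among measured subgroupoids. We work directly in a coupling, and recognize meridian twists by counting the curves of a pants decomposition.
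\end{abstract}

\section*{Introduction}

Measured group theory asks how much of a countable group can be recovered from its measure-preserving actions. Gromov's notion of measure equivalence \cite{Gro} makes the question precise.

A \emph{coupling} between countable groups $\Gamma$ and $\Lambda$ is a nonzero standard measure space carrying commuting, free, measure-preserving actions of $\Gamma$ and $\Lambda$, each with a fundamental domain of finite measure. The groups are \emph{measure equivalent} if they have a coupling. A group is \emph{ME-superrigid} if the only countable groups measure equivalent to it are those commensurable to it up to finite kernels.

The answer varies widely with the group. Infinite amenable groups form a single class, by Ornstein and Weiss \cite{OW}, whereas Furman \cite{Fur} showed that the class of a higher rank lattice remembers the ambient simple Lie group. ME-superrigidity was established by Kida \cite{Kid} for non-exceptional surface mapping class groups, and by Guirardel and Horbez \cite{GH} for $\mathrm{Out}(F_N)$ with $N\ge 3$.

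This paper concerns the \emph{handlebody group} $\Mod(V)$, the group of orientation-preserving mapping classes of a $3$-dimensional handlebody $V$. It has index $2$ in the group $\Mod^\pm(V)$ of all mapping classes. Our aim is a short proof of the following theorem of Hensel and Horbez \cite[Theorem~1]{HH}.

\begin{theointro}\label{theo:main}
For every handlebody $V$ of genus at least $3$, the group $\Mod(V)$ is ME-superrigid. More precisely, every countable group measure equivalent to $\Mod(V)$ has a homomorphism to $\Mod^\pm(V)$ with finite kernel and finite-index image.
\end{theointro}

\paragraph*{Consequences.} We prove that every self-coupling of $\Mod^\pm(V)$ maps equivariantly to $\Mod^\pm(V)$ (Theorem~\ref{theo:taut}). Such maps are also what underlies the applications to lattice embeddings and orbit equivalence in \cite[Section~4]{HH}, which we do not repeat. Section~\ref{sec:applications} records the version for finite-index subgroups, and recovers commensurator rigidity \cite{Hen}.

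\paragraph*{Proof strategy.} As in \cite{Kid,HH}, we attach an automorphism of the disk graph to almost every point $\omega$ of a self-coupling. A subgroup $H$ of the first copy of the group determines a set $C_H(\omega)$ of curves on the second copy of $\partial V$. If the coupling comes from an automorphism, these are the curves with finite orbit under the image of $H$. The task is to show that, for $H$ generated by the twist about a nonseparating meridian, $C_H(\omega)$ is the set of curves disjoint from a single curve.

Take a pants decomposition by nonseparating meridians $c_1,\dots,c_{3g-3}$. For each $j$ there is a meridian crossing only $c_j$. Hence the $j$-th twist lies in a nonabelian free group which commutes with all the other twists. We deduce that some curve is moved by the $j$-th twist and by no other (Proposition~\ref{prop:key}). Each twist therefore needs a part of the surface to itself. There are $3g-3$ twists, so each gets exactly one curve. This one count excludes annulus twists and partial pseudo-Anosov behaviour together. A second use of Proposition~\ref{prop:key} handles separating meridians.

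In \cite{HH} the corresponding work is a characterization of meridian stabilizers, through product-like subgroupoids, admissible decorated multicurves and three groupoid-theoretic properties. None of these appears here. We also do without measured groupoids, the finite-index subgroup built from a homology cover, the Tits alternative, pseudo-Anosov elements of $\Mod(V)$, and the hyperbolicity of the curve graph. Beyond textbook material, we quote three results:
\begin{itemize}
\item Hamenst\"adt's amenability theorem for surface mapping class groups \cite{Ham};
\item McCullough's description of the twists that extend to $V$ \cite{McC};
\item the computation of the automorphisms of the disk graph by Korkmaz and Schleimer \cite{KS}.
\end{itemize}
All three are used in \cite{HH}, the first through its corollary for the boundary of the curve graph. No statement of \cite{HH} is assumed.

\paragraph*{Earlier work.} The reduction to self-couplings is Furman's \cite{Fur}; see also \cite{Kid,BFS}. The sets $C_H$ are a version of Kida's canonical reduction systems \cite{Kid-memoir}, defined inside the coupling in the spirit of Sako \cite{Sak}. Lemmas~\ref{lemma:free} and~\ref{lemma:abelian} are streamlined forms of arguments of Adams \cite{Ada} and Kida \cite{Kid-memoir,Kid}. The passage from minimal to complete laminations follows \cite[Section~8]{Ham}.

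For homomorphisms, recognizing twists by counting commuting elements is a familiar method; see \cite{KS,AS,KK,Hen}. A count of this kind also occurs late in \cite{HH}, to discard annulus pairs. The idea of completing a separating meridian by nonseparating ones is taken from there too. Gurieva \cite{Gur} recently recognized twists under measurable self-embeddings of surface mapping class groups, using Kida's groupoid theory and a different count, based on products of free groups. Our contribution is to make the pants count available from the start, so that it replaces the characterization of stabilizers.

\section{Facts about surfaces and handlebodies}

Throughout, $V$ is a handlebody of genus $g\ge 3$. We put
\[ S=\partial V,\qquad n=3g-3,\qquad G=\Mod^\pm(V), \]
and view $G$ as a subgroup of $\Mod^\pm(S)$ by restriction. We fix a hyperbolic metric on $S$. The standard facts recalled below can be found in \cite{FM,CB,FLP}.

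\subsection{Curves}

A \emph{curve} is an isotopy class of essential simple closed curves on $S$, identified with its geodesic. The twist about $c$ is denoted by $T_c$. Two curves \emph{cross} if their intersection number $i$ is positive. Otherwise they are \emph{disjoint}; in particular a curve is disjoint from itself. A nontrivial power of $T_c$ fixes only the curves disjoint from $c$. Any $n$ distinct, pairwise disjoint curves form a pants decomposition, and a curve disjoint from all of them is one of them.

A \emph{piece} of a (possibly empty) multicurve $X$ is a component $W$ of $S\setminus X$ other than a pair of pants. A curve \emph{lies in} $W$ if it is contained in $W$ and is not peripheral there.

For a set $Q$ of curves, let $Q^\perp$ be the set of curves disjoint from all curves of $Q$. A set $C$ of curves is \emph{closed} if $C=C^{\perp\perp}$. Its \emph{boundary} is then the multicurve $\partial C=C\cap C^\perp$. The set $Q^{\perp\perp}$ consists of the curves that can be isotoped into the subsurface filled by $Q$, and the usual properties of that subsurface read as follows.
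\begin{enumerate}
\item[(C1)] If $C$ is closed and $W$ is a piece of $\partial C$, then $C$ contains either all or none of the curves lying in $W$. In the second case we call $W$ an \emph{active piece} of $C$. In particular $\partial C\neq\emptyset$, unless $C$ is empty or contains every curve.
\item[(C2)] Every set $Q$ has a finite subset $Q_0$ with $Q_0^\perp=Q^\perp$. If $Q$ is finite and $R>0$, only finitely many $e\in Q^{\perp\perp}$ satisfy $\sum_{q\in Q}i(e,q)\le R$.
\item[(C3)] If $Q$ is finite and $Q^\perp=\{x\}$, then $\langle T_x\rangle$ has finite index in the stabilizer of $Q$ in $\Mod^\pm(S)$.
\end{enumerate}

\subsection{Laminations}

The geodesic laminations on $S$ form a compact metrizable space for the Hausdorff topology. Curves count as minimal laminations. For a piece $W$ of a multicurve, let $\PML(W)\subseteq\PML(S)$ be the compact set of projective measured laminations supported in $W$. An element $\mu\in\PML(W)$ is \emph{arational} if it crosses every curve lying in $W$. Its support is then minimal, and $i(\mu,\eta)>0$ for every $\eta\in\PML(W)$ with a different support.

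\begin{lemma}\label{lemma:curves}
There is a Borel, $\Mod^\pm(S)$-equivariant rule which assigns a nonempty finite set of curves lying in $W$
\begin{enumerate}
\item to every non-arational element of $\PML(W)$, and
\item to every triple of arational elements of $\PML(W)$ with pairwise distinct supports.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, take the closed leaves, together with those boundary curves of the subsurfaces filled by the other components which are not peripheral in $W$.

In the second case, there is a unique choice of representatives $\mu_1,\mu_2,\mu_3$ whose three pairwise intersection numbers equal $1$. The function $\sum_j i(\cdot,\mu_j)$ is continuous, homogeneous and positive on nonzero measured laminations supported in $W$. By compactness of $\PML(W)$, it is comparable to hyperbolic length there. Take the finitely many curves lying in $W$ that minimize it.
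\end{proof}

A lamination is \emph{complete} if it is maximal and is a Hausdorff limit of curves. Complete laminations form a compact space $\CL$. A \emph{full system} is a finite set $\sigma$ of pairwise disjoint minimal laminations such that every curve not in $\sigma$ crosses an element of $\sigma$. For example, a pants decomposition is a full system.

\begin{lemma}\label{lemma:full}
The set of complete laminations containing a given full system $\sigma$ is finite and nonempty.
\end{lemma}

\begin{proof}
No complementary region of $\sigma$ has a simple closed geodesic in its interior. So each region is an ideal polygon, a pair of pants, or an annulus bounded by a closed geodesic and a crown. Such a region contains only finitely many simple complete geodesics, which gives finiteness.

Every minimal lamination is a Hausdorff limit of curves, so the union of $\sigma$ is a limit of multicurves. Any such limit is contained in a complete lamination \cite[Lemma~2.2]{Ham}.
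\end{proof}

\begin{theo}[{Hamenst\"adt \cite[Theorem~1]{Ham}}]\label{theo:ham}
The action of $\Mod(S)$ on $\CL$ is topologically amenable. In particular, there are Borel maps $p_k:\CL\to\Prob(\Mod(S))$ such that for every $f\in\Mod(S)$,
\[ \sup_{z\in\CL}\|p_k(fz)-fp_k(z)\|_1\longrightarrow 0 \quad\text{as }k\to\infty. \]
\end{theo}

Such maps then exist with $G$ in place of $\Mod(S)$. Indeed, if $r$ reverses orientation, the maps $\frac12(p_k(z)+rp_k(r^{-1}z))$ work for $\Mod^\pm(S)$. It remains to push them forward by a map $\Mod^\pm(S)\to G$ which commutes with left multiplication by $G$.

\subsection{Handlebodies}

A \emph{meridian} is a curve bounding a disk in $V$. The twist about a meridian belongs to $G$. Conversely, if $T_x^l\in G$ for some $l\neq 0$, then $x$ is a meridian \cite[Theorem~1]{McC}. Two meridians have algebraic intersection number $0$. So if they cross, they do so at least twice, and their twists freely generate a free group \cite[Theorem~3.14]{FM}.

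The \emph{disk graph} $\DD$ has the meridians as vertices, with edges joining distinct disjoint meridians. Let $\calN$ be the subgraph spanned by the nonseparating meridians. For a separating meridian $c$, we write $N(c)=\calN\cap\{c\}^\perp$.

\begin{theo}[Korkmaz--Schleimer \cite{KS}]\label{theo:ks}
For $g\ge 3$, the natural map $G\to\mathrm{Aut}(\DD)$ is an isomorphism.
\end{theo}

It follows that $G$ is \emph{ICC}, i.e.\ its nontrivial conjugacy classes are infinite. Indeed, an element with finite conjugacy class commutes with a nontrivial power of each meridian twist, and so fixes every meridian.

We will use the following observation twice.
\begin{enumerate}
\item[$(*)$] A multicurve $X$ made of $n-1$ meridians has exactly one piece. Either it is a once-holed torus, bounded by a separating curve of $X$, or it is a four-holed sphere. In the second case every curve lying in it is a meridian, since it cobounds a pair of pants with two meridians.
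\end{enumerate}

\begin{lemma}\label{lemma:pants}
Every meridian $c$ extends to a pants decomposition $c=c_1,c_2,\dots,c_n$ with $c_2,\dots,c_n\in\calN$. Moreover, the following hold.
\begin{enumerate}
\item Unless $c_j$ lies in a once-holed torus bounded by $c$, there is a meridian $c_j'$ which crosses $c_j$ and no other $c_i$, and which is nonseparating if $c_j$ is.
\item If $c$ is nonseparating, the union of the curves $c_j,c_j'$ with $j\ge 2$ is connected.
\item If $c$ is separating, then $N(c)^\perp\subseteq\{c_1,\dots,c_n\}$. In particular $N(c)^\perp$ is a multicurve, and $c$ is its only separating curve.
\end{enumerate}
\end{lemma}

\begin{proof}
In every rank $h\ge 2$ there is a connected trivalent graph without separating edges: start from the theta graph and repeatedly join the midpoints of two edges. If $c$ is nonseparating, take such a graph of rank $g$. If $c$ has sides of genus $h$ and $g-h$, take such graphs of these two ranks, using a circle in rank $1$, and join them by a new edge attached at midpoints. Thicken the graph to a handlebody. The disks dual to the edges give the required decomposition, because $G$ is transitive on the meridians of each topological type.

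(1) By $(*)$, the piece of $\{c_i:i\neq j\}$ is a four-holed sphere. Let $e$ be a curve lying in it and crossing $c_j$. Then $e$ is a meridian, and we take $c_j'=T_e(c_j)$.

(2) These curves fill the connected surface $S\setminus c$.

(3) As $g\ge3$, some side $W$ of $c$ has genus at least $2$. The curves $c_j,c_j'$ with $c_j$ lying in $W$ belong to $N(c)$ and fill $W$. So a curve of $N(c)^\perp$ cannot cross $c$. It is therefore disjoint from all of $c_1,\dots,c_n$.
\end{proof}

\section{Background on couplings}

Let $\Gamma$ and $\Lambda$ be two copies of $G$, and let $(\Omega,m)$ be a coupling between them. Both actions are written on the left. We fix a fundamental domain $D$ for $\Lambda$. The group $\Gamma$ preserves the finite measure on $\Omega/\Lambda\cong D$, so Poincar\'e recurrence applies to its elements. Identities between measurable maps are meant almost everywhere. We use only countably many of them, so we may discard an invariant null set and assume that they hold everywhere.

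\begin{de}
Let $H\subseteq\Gamma$ be a subgroup and $E$ a standard Borel $\Lambda$-space. An \emph{$H$-field} with values in $E$ is a measurable map $F:\Omega\to E$ such that $F(h\lambda\omega)=\lambda F(\omega)$ for all $h\in H$ and $\lambda\in\Lambda$.
\end{de}

Our fields will take as values finite (possibly empty) sets of curves or laminations, or measures on $\PML(S)$.

Call the self-coupling $\Omega$ \emph{taut} if there is a measurable map $\Phi:\Omega\to G$ with
\[ \Phi(\gamma\lambda\omega)=\lambda\,\Phi(\omega)\,\gamma^{-1}\qquad(\gamma\in\Gamma,\ \lambda\in\Lambda). \]
The next statement is due to Furman \cite{Fur}, see also \cite{Kid,BFS}. We include its short proof.

\begin{prop}\label{prop:furman}
Suppose that every self-coupling of $G$ is taut. Then every countable group $\Delta$ measure equivalent to $G$ has a homomorphism to $G$ with finite kernel and finite-index image.
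\end{prop}

\begin{proof}
Let $\Sigma$ be a coupling between $G$ and $\Delta$, with fundamental domains $Y_G$ and $Y_\Delta$. The quotient of $\Sigma^2$ by the diagonal action of $\Delta$ is a self-coupling of $G$. So there is a $\Delta$-invariant map $\Psi:\Sigma^2\to G$ with $\Psi(fs,f's')=f\Psi(s,s')f'^{-1}$ for $f,f'\in G$. Consider the map
\[ (s,s',s'')\longmapsto\Psi(s,s')\Psi(s',s'')\Psi(s,s'')^{-1}. \]
It is invariant under $\Delta$ and under the actions of $G$ on the last two coordinates. So it descends to a quotient of finite measure, with fundamental domain $Y_\Delta\times Y_G\times Y_G$. It turns the action of $G$ on the first coordinate into conjugation, and hence yields a finite conjugation-invariant measure on $G$. Since $G$ is ICC, the map equals $1$ almost everywhere.

By Fubini, for a generic $s''$ the map $\theta=\Psi(\cdot,s'')$ satisfies $\theta(fs)=f\theta(s)$ and $\Psi(s,s')=\theta(s)\theta(s')^{-1}$. As $\Psi$ is $\Delta$-invariant, $\rho(\delta)=\theta(\delta s)^{-1}\theta(s)$ is essentially independent of $s$. This defines a homomorphism $\rho:\Delta\to G$.

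The set $\theta^{-1}(1)$ is a fundamental domain for $G$, so it has finite positive measure. It is invariant under $\ker\rho$, which has a fundamental domain, so $\ker\rho$ is finite. The sets $\theta^{-1}(f\rho(\Delta))$ are $\Delta$-invariant, partition $\Sigma$, and are permuted transitively by $G$. They thus have the same positive measure in $\Sigma/\Delta$, so there are finitely many of them.
\end{proof}

\section{Measure equivalence rigidity}

Since $\Mod(V)$ has finite index in $G$, the two groups are measure equivalent. By Proposition~\ref{prop:furman}, Theorem~\ref{theo:main} therefore follows from the next statement.

\begin{theo}\label{theo:taut}
Every self-coupling of $G$ is taut.
\end{theo}

We keep the notation $\Gamma,\Lambda,\Omega,m,D$ of the previous section. To tell the two actions apart, we write $\tau_c$ for the twist about a meridian $c$ in $\Gamma$, and keep $T_x$ for twists in $\Mod^\pm(S)\supseteq\Lambda$.

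\subsection{Ping-pong in a coupling, after Adams and Kida}

\begin{lemma}\label{lemma:free}
Let $a,b\in\Gamma$ freely generate a free group. Let $F_a$ and $F_b$ be an $\langle a\rangle$-field and a $\langle b\rangle$-field of finite sets of minimal laminations. Then for almost every $\omega$, the set $F_a(\omega)\cap F_b(\omega)$ contains no full system.
\end{lemma}

\begin{proof}
Let $K_a(\omega)$ be the set of complete laminations that contain some full system $\sigma\subseteq F_a(\omega)$. By Lemma~\ref{lemma:full}, $K_a$ is an $\langle a\rangle$-field of finite subsets of $\CL$. Define $K_b$ likewise. By the same lemma, it suffices to show that $K_a\cap K_b$ is almost everywhere empty.

Let $Y\subseteq\Omega$ be a fundamental domain for $\langle a,b\rangle$. Let $A$ be the union of the sets $wY$, over all reduced words $w$ that do not begin with $a^{\pm1}$. The sets $a^jA$, $j\in\mathbb{Z}$, are pairwise disjoint, and so are the sets $b^j(\Omega\setminus A)$.

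Take $p_k:\CL\to\Prob(\Lambda)$ from Theorem~\ref{theo:ham}, and put
\[ \varepsilon_k(\lambda)=\sup_z\|p_k(\lambda z)-\lambda p_k(z)\|_1,\qquad f_k(\omega,z)=p_k(z)\big(\{\lambda\in\Lambda:\lambda^{-1}\omega\in A\}\big). \]
Then $|f_k(\lambda\omega,\lambda z)-f_k(\omega,z)|\le\varepsilon_k(\lambda)$, and
\[ \sum_j f_k(a^j\omega,z)\le 1,\qquad \sum_j\big(1-f_k(b^j\omega,z)\big)\le 1. \]
Let $u_k(\omega)$ be the average of $f_k(\omega,\cdot)$ over $K_a(\omega)$, or $0$ if this set is empty. As $K_a$ is an $\langle a\rangle$-field,
\[ |u_k(\lambda\omega)-u_k(\omega)|\le\varepsilon_k(\lambda),\qquad\sum_j u_k(a^j\omega)\le 1. \]
For each $j$, the set $a^jD$ is a fundamental domain for $\Lambda$. So there is a partition $D=\bigsqcup_\lambda D_\lambda$ with $a^jD=\bigsqcup_\lambda\lambda D_\lambda$. By dominated convergence,
\[ \Big|\int_D u_k\circ a^j\,dm-\int_D u_k\,dm\Big|\le\sum_\lambda m(D_\lambda)\,\varepsilon_k(\lambda)\longrightarrow 0. \]
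Summing over $1\le j\le J$ gives $J\limsup_k\int_Du_k\,dm\le m(D)$ for every $J$. Hence $\int_Du_k\,dm\to0$.

In the same way $\int_Dv_k\,dm\to 0$, where $v_k(\omega)$ is the average of $1-f_k(\omega,\cdot)$ over $K_b(\omega)$. But wherever $K_a$ meets $K_b$, we have $u_k+v_k\ge 1/(|K_a|+|K_b|)$ for all $k$. So $K_a\cap K_b$ is empty almost everywhere on $D$, and hence on $\Omega$.
\end{proof}

\subsection{Periodic curves, after Kida}

Let $H\subseteq\Gamma$ be a subgroup. The $H$-fields $F$ of finite sets of curves are stable under finite unions. For each of the countably many curves $e$, countably many of the sets $\{\omega:e\in F(\omega)\}$ suffice to cover each of the others up to a null set. So there is an increasing sequence $(F^H_r)_{r\ge1}$ of such fields whose union
\[ C_H(\omega)=\bigcup_rF^H_r(\omega) \]
contains every $H$-field of finite sets of curves almost everywhere. This property determines $C_H$. For a meridian $c$, we abbreviate $C_{\langle\tau_c\rangle}$ to $C_c$.

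\begin{lemma}\label{lemma:periodic}
The following hold for almost every $\omega$.
\begin{enumerate}
\item $C_{\gamma H\gamma^{-1}}(\gamma\lambda\omega)=\lambda C_H(\omega)$ for $\gamma\in\Gamma$ and $\lambda\in\Lambda$. If $H\subseteq H'$, then $C_{H'}(\omega)\subseteq C_H(\omega)$.
\item $C_H(\omega)$ is closed, and $F_r^H(\omega)^\perp=C_H(\omega)^\perp$ for all large $r$.
\item If $H'$ centralizes $H$, then $\partial C_H(\omega)\subseteq C_{H'}(\omega)$.
\item Let $a,b\in\Gamma$ freely generate a free group, and let $L$ be an $\langle a,b\rangle$-field of finite sets of minimal laminations. Then $L(\omega)\cup\big(C_{\langle a\rangle}(\omega)\cap C_{\langle b\rangle}(\omega)\big)$ contains no full system.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $F$ is an $H$-field, then $\omega\mapsto F(\gamma^{-1}\omega)$ is a $\gamma H\gamma^{-1}$-field. If $H\subseteq H'$, every $H'$-field is an $H$-field.

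(2) The second assertion follows from (C2). Also by (C2), for all $r$ and $R$, the curves of $F_r^H(\omega)^{\perp\perp}$ having total intersection at most $R$ with $F_r^H(\omega)$ form an $H$-field of finite sets. They therefore belong to $C_H(\omega)$. Letting $R$ and then $r$ grow gives $C_H(\omega)^{\perp\perp}\subseteq C_H(\omega)$.

(3) By (1), $\partial C_H$ is an $H'$-field of finite sets of curves.

(4) Apply Lemma~\ref{lemma:free} to $L\cup F_r^{\langle a\rangle}$ and $L\cup F_r^{\langle b\rangle}$, for every $r$.
\end{proof}

\subsection{Exploiting abelian subgroups}

\begin{lemma}\label{lemma:abelian}
Let $B\subseteq\Gamma$ be an abelian subgroup, with centralizer $Z$. There is a $Z$-field $L$ of finite sets of minimal laminations with the following property. For almost every $\omega$ and every active piece $W$ of $C_B(\omega)$, the set $L(\omega)$ contains the support of an arational element of $\PML(W)$.
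\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:periodic}(1), the active pieces of $C_B$ form a $Z$-field. Consider the $\Lambda$-equivariant measurable maps of the form
\[ \omega\longmapsto\nu(\omega)=\sum_{W}\nu_W(\omega),\qquad \nu_W(\omega)\in\Prob(\PML(W)), \]
where $W$ ranges over the active pieces of $C_B(\omega)$. Restriction to $D$ identifies them with a nonempty, convex, weak-$*$ compact subset of the dual of $L^1(D;C(\PML(S)))$. The group $B$ acts on this set by continuous affine maps. By the Markov--Kakutani theorem it has a fixed point, which is a $B$-field $\nu$.

Now replace $\nu(\omega)$ by $\sum_{z\in Z}w_z\,\nu(z\omega)$, with positive weights $w_z$ summing to $1$. This is again a $B$-field of the above form, and its measure class is $Z$-invariant.

Restrict $\nu_W(\omega)$ to the non-arational laminations, and $\nu_W(\omega)^{\otimes 3}$ to the triples of arational laminations with pairwise distinct supports. Push both measures forward to the set of curves by Lemma~\ref{lemma:curves}, spreading mass uniformly over each finite set, and sum over $W$. We obtain a $B$-field of finite measures on the set of curves, carried by curves lying in active pieces. For each $r\ge1$, the curves of mass at least $1/r$ form a $B$-field of finite sets, and so belong to $C_B(\omega)$. But no curve lying in an active piece belongs to $C_B(\omega)$. Hence this measure vanishes.

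Thus each $\nu_W(\omega)$ is carried by arational laminations, and its image under the support map is carried by one or two points. Let $L(\omega)$ be the set of atoms of the image of $\nu(\omega)$ under the support map. It depends only on the measure class of $\nu(\omega)$, so $L$ is a $Z$-field.
\end{proof}

\begin{prop}\label{prop:key}
Let $c,c'$ be crossing meridians, and let $B\subseteq\Gamma$ be an abelian subgroup commuting with $\tau_c$ and $\tau_{c'}$. Then for almost every $\omega$, there are two crossing curves $x,e\in C_B(\omega)$ with $x\in C_c(\omega)^\perp$.
\end{prop}

\begin{proof}
We first show that the $\Lambda$-invariant set $E=\{\omega:C_B(\omega)\subseteq C_c(\omega)\}$ is null. Suppose not. Put $a=\tau_c$ and $t=\tau_{c'}$. By Poincar\'e recurrence in $\Omega/\Lambda$, the set $E\cap t^kE$ has positive measure for some $k\ge1$. The elements $a$ and $b=t^kat^{-k}$ freely generate a free group, and they centralize $B$. By Lemma~\ref{lemma:periodic}(1),
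\[ C_B(\omega)\subseteq C_{\langle a\rangle}(\omega)\cap C_{\langle b\rangle}(\omega)\qquad\text{for }\omega\in E\cap t^kE. \]
Let $L$ be given by Lemma~\ref{lemma:abelian}. A maximal multicurve in $C_B(\omega)$ contains $\partial C_B(\omega)$, and by (C1) it cuts every non-active piece into pairs of pants. Adding one arational support from $L(\omega)$ for each active piece gives a full system. This contradicts Lemma~\ref{lemma:periodic}(4).

So for almost every $\omega$ there is a curve $e\in C_B(\omega)\setminus C_c(\omega)$. Since $C_c(\omega)$ is closed, $e$ crosses some $x\in C_c(\omega)^\perp$. By Lemma~\ref{lemma:periodic}(3) we have $\partial C_B(\omega)\subseteq C_c(\omega)$, so $x$ is disjoint from $\partial C_B(\omega)$, as is $e$. Since $x$ and $e$ cross, they lie in the same piece of $\partial C_B(\omega)$. By (C1), $x\in C_B(\omega)$.
\end{proof}

\subsection{Nonseparating meridians}

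From now on we often omit $\omega$ from the notation.

\begin{prop}\label{prop:count}
For every $c\in\calN$ and almost every $\omega$, the set $C_c(\omega)^\perp$ consists of a single curve, denoted by $\varphi_\omega(c)$. If $c_1,\dots,c_n\in\calN$ form a pants decomposition as in Lemma~\ref{lemma:pants}, then $\varphi_\omega(c_1),\dots,\varphi_\omega(c_n)$ form a pants decomposition.
\end{prop}

\begin{proof}
Take $c=c_1,\dots,c_n$ and $c_1',\dots,c_n'$ from Lemma~\ref{lemma:pants}. For each $j$, apply Proposition~\ref{prop:key} to $c_j,c_j'$ and $B=\langle\tau_{c_i}:i\neq j\rangle$. This gives crossing curves $x_j,e_j$ with
\[ x_j\in C_{c_j}^\perp,\qquad\text{and}\qquad x_j,e_j\in C_{c_i}\ \text{ for all }i\neq j. \]
For $i\neq j$, every curve of $C_{c_i}^\perp$ is disjoint from $x_j$ and from $e_j$, and hence differs from $x_j$. In particular $x_1,\dots,x_n$ are distinct and pairwise disjoint, so they form a pants decomposition. It follows that
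\begin{equation}\label{eq:only}
\text{the only curve of $C_{c_i}^\perp$ which is disjoint from $x_i$ is $x_i$ itself.}
\end{equation}
The closed set $C_{c_i}$ contains $x_j$ for $j\neq i$, and does not contain $e_i$. By (C1), there is a curve $y\in\partial C_{c_i}$. As $y\in C_{c_i}$, it is disjoint from $x_i$, so $y=x_i$ by \eqref{eq:only}. Thus $x_i\in C_{c_i}$, and every curve of $C_{c_i}^\perp$ is disjoint from $x_i$. By \eqref{eq:only} again, $C_{c_i}^\perp=\{x_i\}$.
\end{proof}

For $c\in\calN$ we therefore have $C_c=\{\varphi_\omega(c)\}^\perp$ and $\partial C_c=\{\varphi_\omega(c)\}$. By Lemma~\ref{lemma:periodic}(1),
\begin{equation}\label{eq:equivariance}
\varphi_{\gamma\lambda\omega}(\gamma c)=\lambda\varphi_\omega(c).
\end{equation}
Exchanging the roles of $\Gamma$ and $\Lambda$ gives a second map $\psi_\omega$ from $\calN$ to the set of curves. Everything proved for $\varphi_\omega$ also holds for $\psi_\omega$.

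\begin{prop}\label{prop:nonsep}
For almost every $\omega$, the map $\varphi_\omega$ is an automorphism of $\calN$, with inverse $\psi_\omega$.
\end{prop}

\begin{proof}
\emph{Step 1: $\varphi_\omega$ preserves disjointness and crossing.} Let $c,d\in\calN$. If they are disjoint, then $\varphi_\omega(c)\in\partial C_c\subseteq C_d=\{\varphi_\omega(d)\}^\perp$ by Lemma~\ref{lemma:periodic}(3). Suppose that they cross and that their images are disjoint. Then any pants decomposition containing both images is a full system inside $C_c\cap C_d$. By Lemma~\ref{lemma:periodic}(4) with $L=\emptyset$, this happens only on a null set.

\smallskip
\emph{Step 2: $\varphi_\omega(c)$ is nonseparating.} Use the curves $c_j,c_j'$ of Lemma~\ref{lemma:pants}, with $c_1=c$. By Step~1 and Lemma~\ref{lemma:pants}(2), the images of the curves $c_j,c_j'$ with $j\ge2$ have connected union. Each of them is disjoint from $\varphi_\omega(c)$. None equals $\varphi_\omega(c)$, because each crosses another. So $\varphi_\omega(c_2),\dots,\varphi_\omega(c_n)$ all lie in one component of $S\setminus\varphi_\omega(c)$. But a separating curve of a pants decomposition has other curves of the decomposition on both sides.

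\smallskip
\emph{Step 3: $\varphi_\omega(c)$ is a meridian.} Let $U$ be a set of positive measure on which $\varphi_\omega(c)$ is constant, equal to $x$. We claim that there are nonzero integers $k,l$ such that
\begin{equation}\label{eq:return}
T_x^l\in\Lambda\qquad\text{and}\qquad\tau_c^kU\cap T_x^lU\neq\emptyset.
\end{equation}
By Lemma~\ref{lemma:periodic}(2), after shrinking $U$ we may assume that some $\langle\tau_c\rangle$-field $F$ of finite sets of curves has a constant value $Q$ on $U$, with $Q^\perp=\{x\}$. We may also assume that $U$ is contained in a fundamental domain for $\Gamma$.

By Poincar\'e recurrence in $\Omega/\Lambda$, there is $u\in U$ such that for infinitely many $j$ we can write $\tau_c^ju=\lambda_ju_j$, with $\lambda_j\in\Lambda$ and $u_j\in U$. Applying $F$ gives $\lambda_jQ=Q$. By (C3), there are $j\neq j'$ and $l\in\mathbb{Z}$ with $\lambda_j^{-1}\lambda_{j'}=T_x^l$. Then $\tau_c^{j'-j}u_j=T_x^lu_{j'}$. We have $l\neq0$ because $U$ lies in a fundamental domain for $\Gamma$. This proves \eqref{eq:return}.

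In particular $x$ is a meridian, by McCullough's theorem. With Step~2, we get $x\in\calN$.

\smallskip
\emph{Step 4: $\psi_\omega\circ\varphi_\omega$ is the identity.} We use Lemma~\ref{lemma:periodic}(2) with $\Gamma$ and $\Lambda$ exchanged. It allows us to cover $\{\omega:\varphi_\omega(c)=x\}$, up to a null set, by countably many sets $U$ of positive measure of the following kind. Some $\Gamma$-equivariant, $T_x$-invariant map $F'$ from $\Omega$ to the finite sets of curves has a constant value $Q'$ on $U$, and $Q'^\perp=\{\psi_\omega(x)\}$ for all $\omega\in U$.

Applying $F'$ to a point of the intersection in \eqref{eq:return} gives $\tau_c^kQ'=Q'$. So a nontrivial power of $\tau_c$ fixes each curve of $Q'$. Hence $c\in Q'^\perp$, that is, $\psi_\omega(x)=c$ on $U$. By symmetry, $\varphi_\omega\circ\psi_\omega$ is the identity as well.
\end{proof}

\subsection{Separating meridians}

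\begin{prop}\label{prop:sep}
For almost every $\omega$, the map $\varphi_\omega$ extends to a unique automorphism of $\DD$.
\end{prop}

\begin{proof}
Write $\varphi=\varphi_\omega$ and $\psi=\psi_\omega$. Let $c$ be a separating meridian, and take $c=c_1,\dots,c_n$ and $c_1'$ from Lemma~\ref{lemma:pants}. For $d\in N(c)$, Lemma~\ref{lemma:periodic}(3) gives $\varphi(d)\in C_c$. Therefore
\begin{equation}\label{eq:perp}
C_c^\perp\subseteq\varphi(N(c))^\perp.
\end{equation}
Apply Proposition~\ref{prop:key} to $c,c_1'$ and $B=\langle\tau_{c_2},\dots,\tau_{c_n}\rangle$. It gives a curve $x\in C_c^\perp$ which crosses a curve of $C_B$. For $j\ge2$ we have $C_B\subseteq\{\varphi(c_j)\}^\perp$, so $x\neq\varphi(c_j)$.

By \eqref{eq:perp}, $x$ lies in the piece of the multicurve $\{\varphi(c_2),\dots,\varphi(c_n)\}$. This multicurve consists of $n-1$ nonseparating meridians, so $x$ is a meridian by $(*)$. If $x$ were nonseparating, then $\psi(x)$ would be a nonseparating curve of $N(c)^\perp$. By Lemma~\ref{lemma:pants}(3) it would be some $c_j$ with $j\ge 2$, contradicting $x\neq\varphi(c_j)$. So $x$ is a separating meridian, and $\varphi(N(c))\subseteq N(x)$.

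By symmetry, there is a separating meridian $\bar c$ with $\psi(N(x))\subseteq N(\bar c)$. Then $N(c)\subseteq N(\bar c)$, so $\bar c=c$ by Lemma~\ref{lemma:pants}(3). Hence $\varphi(N(c))=N(x)$. By Lemma~\ref{lemma:pants}(3) again, this equality determines $x$, and it forces any extension of $\varphi$ to an automorphism to send $c$ to $x$. We put $\varphi(c)=x$. Extending $\psi$ in the same way gives the inverse map on vertices.

It remains to check that disjointness is preserved. By \eqref{eq:perp}, the set $C_c^\perp$ is contained in the multicurve $N(x)^\perp$. So $C_c^\perp\subseteq C_c^{\perp\perp}=C_c$, and $x\in\partial C_c$. We now know that $\varphi(c)\in\partial C_c$ for every meridian $c$, separating or not. If $c$ and $d$ are disjoint meridians, then $\varphi(c)\in C_d$ by Lemma~\ref{lemma:periodic}(3), while $\varphi(d)\in C_d^\perp$. So $\varphi(c)$ and $\varphi(d)$ are disjoint. The same holds for $\psi$.
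\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:taut}]
By Proposition~\ref{prop:sep} and Theorem~\ref{theo:ks}, for almost every $\omega$ there is a unique element $\Phi(\omega)\in G$ which agrees with $\varphi_\omega$ on $\calN$. The map $\Phi$ is measurable, because $G$ and $\calN$ are countable and each map $\omega\mapsto\varphi_\omega(c)$ is measurable. By \eqref{eq:equivariance} and uniqueness, $\Phi(\gamma\lambda\omega)=\lambda\Phi(\omega)\gamma^{-1}$.
\end{proof}

This completes the proof of Theorem~\ref{theo:main}.

\section{Applications}\label{sec:applications}

\begin{cor}
Let $\Gamma_0$ and $\Lambda_0$ be finite-index subgroups of $G$. Every coupling $\Omega_0$ between them has a measurable map $\Phi:\Omega_0\to G$ with $\Phi(\gamma\lambda\omega)=\lambda\Phi(\omega)\gamma^{-1}$ for all $\gamma\in\Gamma_0$ and $\lambda\in\Lambda_0$. In particular, every isomorphism $f:\Gamma_0\to\Lambda_0$ is the restriction of an inner automorphism of $G$, as first shown in \cite{Hen}.
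\end{cor}

\begin{proof}
The induced space $(G\times G)\times_{\Gamma_0\times\Lambda_0}\Omega_0$ is a self-coupling of $G$ which contains $\Omega_0$. Apply Theorem~\ref{theo:taut} and restrict.

Given $f$, take $\Omega_0=\Lambda_0$, where $\Lambda_0$ acts by left multiplication and $\gamma\in\Gamma_0$ acts by right multiplication by $f(\gamma)^{-1}$. The pair $(\gamma,f(\gamma))$ fixes the point $1$, so $f(\gamma)=\Phi(1)\gamma\Phi(1)^{-1}$.
\end{proof}

\end{document}
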